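\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{stheorem}{Theorem}
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ring}{\mathcal{O}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}\ }

\title{Smooth and Strong PCPs of Quasi-Linear Length}
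\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistically checkable proof (PCP) is \emph{strong} if its verifier rejects every string with probability proportional to the distance of that string from the correct proofs. It is \emph{smooth} if all positions of the proof are queried equally often. Dinur, Goldreich and Gur constructed strong PCPs, and Paradise constructed PCPs that are both smooth and strong. These constructions have polynomial length, whereas ordinary PCPs have long been known to exist with quasi-linear length.

We construct 3-query smooth and strong canonical PCPs of proximity of length $s\cdot\polylog s$ for circuits of size $s$. They come from a parsimonious reduction of quasi-linear size to regular 3CNF formulas, in which the fraction of clauses violated by any assignment is within a constant factor of its distance from the nearest solution. It follows that stable instances of bounded-occurrence 3SAT require time $2^{N/\polylog N}$ under the randomized exponential time hypothesis.

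The main ingredient is an explicit locally testable code on the Boolean cube whose encoder commutes with translations. The proof uses a constant number of compositions and no gap amplification.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

A \emph{probabilistically checkable proof (PCP)} is a proof that a randomized verifier checks by reading a constant number of its bits. The PCP theorem~\cite{AS98,ALMSS98} provides such proofs for all of $\mathbf{NP}$. A true claim has a proof that is always accepted, and every purported proof of a false claim is rejected with constant probability. The theorem does not say what happens to an \emph{incorrect} proof of a \emph{true} claim. Two further properties of a verifier address this.
\begin{description}
\item[Strong:] Every string is rejected with probability at least a constant times its relative distance from the set of correct proofs.
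\item[Smooth:] Every position of the proof is queried the same expected number of times.
\end{description}
Smoothness bounds the rejection probability from above by a constant times the distance. Thus, in a PCP with both properties, rejection probability and distance agree up to constant factors at every scale. Such a PCP is \emph{canonical} if its correct proofs are in efficiently computable bijection with the witnesses for the claim.

Strong canonical proofs go back to the work of Goldreich and Sudan~\cite{GS06} on locally testable codes. Dinur, Goldreich and Gur~\cite{DGG19} constructed them for general computations, and deduced that every set in $\mathbf{P}$ is strongly testable under a suitable encoding. Their verifier is far from smooth. Paradise~\cite{Par21} obtained smoothness as well, and used it to prove that bounded-occurrence 3SAT is hard to approximate on \emph{stable} instances, as hypothesized by Friggstad, Khodamoradi and Salavatipour~\cite{FKS19}.

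The proofs in \cite{DGG19,Par21} have polynomial length. Ordinary PCPs for circuits of size $s$ can have length $s\cdot\polylog s$~\cite{BS08,Din07}, and even $O(s\log s)$~\cite{GJ26}. This leaves the following question.

\medskip
\begin{center}
\fbox{Can a constant-query PCP be smooth, strong, and of quasi-linear length?}
\end{center}
\medskip

We show that it can. We state the result as a reduction to 3SAT. Distances are relative Hamming distances, and the distance to the empty set is $1$. A clause consists of three literals, not necessarily distinct, and occurrences are counted with multiplicity.

\begin{stheorem}[Main Theorem]\label{thm:main}
There are constants $c>0$ and $D\in\mathbb{N}$ and a polynomial-time algorithm that, given a circuit $C\colon\Bits^n\to\Bits$ of size $s$, outputs a 3CNF formula $\Phi$ on
\[
N\le s\cdot\polylog s
\]
variables, each occurring exactly $D$ times. It also outputs disjoint sets $J_1,\dots,J_n$ of variables, of equal size, that together contain at least half of the variables. The following hold.
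\begin{enumerate}
\item The satisfying assignments of $\Phi$ are exactly the strings $\pi(w)$ with $C(w)=1$, where $\pi(w)$ is computable in polynomial time from $C$ and $w$, and equals $w_i$ on all of $J_i$.
\item Every $y\in\Bits^N$ violates at least a $c\cdot\dist\bigl(y,\{\pi(w):C(w)=1\}\bigr)$ fraction of the clauses.
\end{enumerate}
\end{stheorem}

Checking a random clause of $\Phi$ is the desired PCP. It is also a 3-query tester for the set $\{\pi(w):C(w)=1\}$, which gives strongly testable encodings of length quasi-linear in the circuit size. The sets $J_i$ let the verifier check an input that it can only query.

\begin{scorollary}[Proofs of proximity]\label{cor:pcpp}
Every circuit $C$ of size $s$ has a 3-query verifier, with oracle access to an input $u$ and to a proof $y$ of length $s\cdot\polylog s$, that is smooth on each of its two oracles. It always accepts $(w,\pi(w))$ when $C(w)=1$, and it rejects any $(u,y)$ with probability
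\[
\Omega\Bigl(\min_{w:\,C(w)=1}\max\bigl\{\dist(u,w),\ \dist(y,\pi(w))\bigr\}\Bigr),
\]
where an empty minimum is $1$.
\end{scorollary}

A reduction of polynomial size gives lower bounds of the form $2^{N^{\Omega(1)}}$ for stable instances. Quasi-linear size gives a nearly tight exponent.

\begin{scorollary}[Stable 3SAT]\label{cor:eth}
Assume that 3SAT on $n$ variables has no randomized algorithm running in time $2^{o(n)}$. Then, for some constant $b$, no randomized algorithm running in time $2^{N/\log^b N}$ distinguishes the following two types of 3CNF formulas on $N$ variables, each occurring exactly $D$ times.
\begin{enumerate}
\item There is a unique solution $y^*$, and every $y$ violates at least a $c\cdot\dist(y,y^*)$ fraction of the clauses.
\item Every assignment violates at least a $c$ fraction of the clauses.
\end{enumerate}
\end{scorollary}

\begin{remark}
We make no attempt to optimize the power of the logarithm in Theorem~\ref{thm:main}. In particular, we do not match the length $O(s\log s)$ that is known for ordinary PCPs.
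\end{remark}

\subsection{Related works}

\parhead{Strong proofs:}
Besides \cite{GS06,DGG19,Par21}, strong canonical proofs of proximity for membership in good linear codes appear in \cite{GGK15}. For locally testable codes, Viderman~\cite{Vid13} obtained strong soundness at quasi-linear length, and the codes of \cite{DELLM22,PK22} are strongly testable with linear length. These results do not concern general circuits.

\parhead{Short PCPs:}
Arithmetizing a circuit through a routing network is due to Polishchuk and Spielman~\cite{PS94}, and restricting a test to a small-bias set of directions appears in \cite{BSVW03}. Robust proofs of proximity and their composition were introduced in \cite{BGHSV06,DR06}. Our composition theorem is a variant of Paradise's strong composition~\cite{Par21}, and our last step is the degree reduction of \cite{PY91}.

The closest recent work is that of Gay and Jeronimo~\cite{GJ26}. They obtain length $O(s\log s)$ by verifying a routed array with locally testable multiplication codes and group-algebra certificates. Good locally testable multiplication codes are also constructed in \cite{MLTC26}. We are not aware of a smooth and strong version of these PCPs. Our construction likewise combines routing, multiplication and a group action, but it does not use these results. It obtains testability and multiplication from two separate elementary codes.

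\parhead{Codes:}
Our testable code is a Tanner code on a cubical complex, in the style of \cite{DELLM22,DLV24}. Its analysis adapts the local correction argument of \cite{DELLM22}, together with the plane test for tensor codes~\cite{RS97,BS06,Vid15}. Our multiplication code is an algebraic geometry code on a Kummer extension. Algebraic geometry codes were used for PCPs in \cite{BKKMS16}, and Kummer extensions for interactive proximity tests in \cite{BLNR22}. We prove all the properties of these codes that we need.

\subsection{Organization}
Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} fixes definitions and parameters. Section~\ref{sec:code} constructs the locally testable code. Section~\ref{sec:outer} turns it into a strong proof system with tests of polylogarithmic size. Section~\ref{sec:comp} proves the composition theorem and derives Theorem~\ref{thm:main} and its corollaries.

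\section{Proof overview}\label{sec:overview}

The quasi-linear PCP of \cite{BS08,Din07} loses a constant factor in soundness in each of about $\log\log s$ levels of recursion, and then recovers the loss by gap amplification. Amplification copies every variable into many new ones. An error then gains distance faster than it gains violated constraints, which is what a smooth and strong PCP must avoid. We therefore construct directly a proof with $O(s)$ symbols of $\polylog s$ bits each, and a test that reads four symbols and is strong with an absolute constant. Composition reduces the symbols to bits in a constant number of steps.

\subsection{Checking linear relations exactly}

Let $G=\F_2^m$ with $2^m=\Theta(s)$. The data in the proof are $\poly(m)$ functions $G\to\F$, which we call registers. A sampling verifier cannot by itself see that a relation such as $f'(x)=f(x+a)$ fails at one point. So we encode each register by a map $E$ that places a trivariate polynomial $Ef(x)$ at every $x\in G$, with constant term $f(x)$. The polynomials at neighboring points of a Cayley graph on $G$ agree on a plane, and this makes the encoding locally testable.

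The map $E$ is given by a product formula in the translation operators. This has two consequences. First, $E$ commutes with translations, so a relation that fails at one point fails at a constant fraction of the points after encoding. Second, $E$ is itself computed by a short sequence of such relations, so the verifier can check that each register carries its \emph{canonical} encoding. No further proof is needed for this check, and hence there is no last layer of auxiliary data left unprotected.

A test with constantly many queries cannot follow $m$ different translations at once. We arrange that $E$ also respects the cyclic shift of coordinates. This shift and one translation generate all translations.

\subsection{Checking products exactly}

By routing, satisfiability of the circuit becomes $O(m)$ cubic equations among registers that must hold at every point of $G$. We view a register as a multilinear polynomial in $z_1,\dots,z_m$ and restrict it to the curve
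\[
z_i^2=1+it,\qquad i=1,\dots,m .
\]
Over $t=0$ the curve consists of the cube $\{\pm1\}^m$. Taking $t$ in the subfield $\F_p$ of $\F=\F_{p^2}$ ensures that all the square roots exist, so that almost every other fiber is a rescaled cube. The curve is irreducible, so an equation that fails somewhere fails at a constant fraction of the points of $O(m)$ fibers. The values on a fiber are obtained from the register by $m$ linear steps, each involving one translation. These are exactly the relations that the code can check.

\section{Preliminaries}\label{sec:prelim}

Circuits consist of NAND gates of fan-in two, and the output is a gate. The size of a circuit is its number of inputs plus its number of gates. We write $\polylog s$ for $(\log(s+2))^{O(1)}$. All implicit constants are absolute.

\subsection{Standard tools}

For $S\subseteq[m]$, let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. These \emph{characters} form a basis of the functions on $\F_2^m$ with values in any field of characteristic other than $2$.

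\begin{fact}\label{fact:tools}
The following are known.
\begin{enumerate}
\item[(a)] \cite{NN93} For every fixed $\epsilon>0$, one can construct in time $\poly(m)$ a multiset $A_0\subseteq\F_2^m$ with $|\E_{a\in A_0}\chi_S(a)|\le\epsilon$ for all $S\neq\emptyset$.
\item[(b)] \cite{Lin44} The least prime congruent to $1$ modulo $q$ is at most $q^{O(1)}$.
\item[(c)] \cite{Ben65} Every permutation of $\F_2^m$ can be written, in time $\poly(2^m)$, as $\Gamma_1\circ\dots\circ\Gamma_{2m-1}$, where for each $j$ there is an $i_j\in[m]$ such that $\Gamma_j$ swaps some of the pairs $\{x,x+e_{i_j}\}$ and fixes all other points.
\item[(d)] \cite{Jus72} For some $\delta_0>0$ and every $k$, one can construct in time $\poly(k)$ a binary linear code of dimension $k$, length $O(k)$ and relative distance at least $\delta_0$.
\item[(e)] (See \cite{Din07}.) For some $D_0$ and every $r\ge1$, one can construct in time $\poly(r)$ a $D_0$-regular multigraph on $r$ vertices, with loops allowed, in which every set of $k\le r/2$ vertices has at least $k$ outgoing edges.
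\item[(f)] \cite{BLR93,BCHKS96} If a function $\Lambda$ from an $\F_2$-vector space to $\F_2$ has $\Pr_{f,g}[\Lambda(f)+\Lambda(g)\ne\Lambda(f+g)]\le\rho$, then it is within distance $\rho$ of a linear function.
\end{enumerate}
\end{fact}

\subsection{Strong proof systems}

We measure distance using the verifier's own queries. This lets us postpone smoothness to the last step.

\begin{definition}\label{def:system}
A \emph{proof system} for a set $S\subseteq\Bits^n$ consists of the following.
\begin{enumerate}
\item A set of Boolean variables, $n$ of which form the \emph{input}.
\item A list of \emph{tests}. Each test $\theta$ has a sequence of variables, called its \emph{view} (repetitions are allowed), and a \emph{predicate} $P_\theta$, which is a set of strings of the same length as the view, given by a circuit.
\item For every $w\in S$, a \emph{canonical} assignment $\pi(w)$ with input part $w$, such that $\pi(w)|_\theta\in P_\theta$ for all $\theta$.
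\end{enumerate}
For assignments $y,y'$ and a uniformly random test $\theta$, define
\[
\viol(y)=\E_\theta\dist(y|_\theta,P_\theta),\qquad
\Delta(y,y')=\E_\theta\dist(y|_\theta,y'|_\theta).
\]
The system has \emph{strength} $c\in(0,1]$ if, for every $y$ with input part $u$ and $\viol(y)<c$, there is a $w\in S$ with
\[
\dist(u,w)+\Delta(y,\pi(w))\le\viol(y)/c .
\]
It has \emph{local distance} $\delta$ if distinct strings in any one predicate are at distance at least $\delta$. Its \emph{decision size} is the largest size of a predicate circuit.
\end{definition}

If $S$ is empty, strength $c$ means that $\viol(y)\ge c$ for every $y$.

\subsection{The field and the Cayley graph}\label{sec:params}

Fix the constants
\[
\kappa=\frac1{18432},\qquad \epsilon=\frac\kappa8,\qquad \rho_0=\frac\kappa{64}.
\]
Let $m\ge2$ and $G=\F_2^m$. Let $\tau(x)=x+e_1$, and let $\sigma$ be the linear map that sends $e_i$ to $e_{i+1}$, with indices modulo $m$. For a function $f$ on $G$, write $(T_af)(x)=f(x+a)$.

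Take $A_0=\{a_1,\dots,a_{\nu_0}\}$ from Fact~\ref{fact:tools}(a), and put $\nu=m\nu_0$. Let $p$ be the least prime congruent to $1$ modulo $5\nu$, so that $5\nu<p\le\poly(m)$. We work over
\[
\F=\F_{p^2},
\]
in which every element of $\F_p$ is a square. Choose $\omega\in\F_p^*$ of order $m$, and elements $\gamma_1,\dots,\gamma_{\nu_0}$ in distinct cosets of $\langle\omega\rangle$. Let $I=\{\omega^j\gamma_r\}$, a set of $\nu$ nonzero field elements. Define $a\colon I\to G$ by $a(\omega^j\gamma_r)=\sigma^ja_r$. Then
\begin{equation}\label{eq:gens}
a(\omega\alpha)=\sigma a(\alpha),\qquad\text{and}\qquad
\Bigl|\E_{\alpha\in I}\chi_S(a(\alpha))\Bigr|\le\epsilon\quad\text{for }S\ne\emptyset .
\end{equation}
For real functions on $G$, let $\langle f,g\rangle=\E_x f(x)g(x)$ and $\A f(x)=\E_{\alpha\in I}f(x+a(\alpha))$. The characters diagonalize $\A$, so \eqref{eq:gens} gives
\begin{equation}\label{eq:mix}
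\langle f,\A g\rangle\le\E[f]\,\E[g]+\epsilon\,\|f\|_2\|g\|_2 .
\end{equation}

\section{A locally testable code for shift programs}\label{sec:code}

We first describe the linear relations that the code enforces.

\begin{definition}
A \emph{shift program} is a sequence of registers $f_1,\dots,f_\ell$. Each register is either \emph{free}, or is defined from earlier registers by one of the instructions
\[
f_j=\lambda f_k+\lambda'f_{k'}\quad(\lambda,\lambda'\in\F),\qquad f_j=f_k\circ\tau,\qquad f_j=f_k\circ\sigma .
\]
A \emph{run} assigns to each register a function $G\to\F$ so that all instructions hold.
\end{definition}

A run is determined by its free registers. Since $\sigma^{j}\circ\tau\circ\sigma^{m-j}$ is translation by $e_{j+1}$, a program can apply any $T_a$ to a register using $O(m^2)$ instructions.

\begin{theorem}\label{thm:code}
For every shift program with $\ell$ registers, there are an alphabet $\Sigma$ of $\poly(m,\ell)$-bit symbols, a map $\Enc$ from runs to words $G\to\Sigma$, and a test with the following properties.
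\begin{enumerate}
\item The symbol $\Enc(f)(x)$ contains $f_1(x),\dots,f_\ell(x)$ in designated positions.
\item The test picks a uniform $x\in G$ and, independently, one of $3\nu$ further choices. It reads the symbol at $x$ and three other symbols, each at a uniformly distributed point, and decides by a circuit of size $\poly(m,\ell)$.
\item Every $\Enc(f)$ is always accepted. A word rejected with probability $\rho\le\rho_0$ is within distance $24\rho$ of some $\Enc(f)$.
\end{enumerate}
The test and the map $\Enc$ are computable in time $\poly(2^m,\ell)$.
\end{theorem}

\subsection{Consistent words}

Let $d=\lfloor3\nu/4\rfloor$. Let $\Q_r$ be the space of polynomials in $X=(X_1,X_2,X_3)$, with coefficients in $\F^r$, of degree at most $d$ in each variable.

A \emph{plane} is a pair $H=(i,\alpha)\in[3]\times I$, and $i$ is its \emph{direction}. We write $a_H=a(\alpha)$, and $Q|_H$ for the result of substituting $X_i=\alpha$ in $Q$. Two planes \emph{cross} if their directions differ, and they then meet in a line. We repeatedly use one observation: a nonzero polynomial of degree at most $d$ in some variable stays nonzero under at least $\nu/4$ of the substitutions of elements of $I$ for that variable.

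For a word $W\colon G\to\Q_r$, define
\[
\phi_H(x)=\mathbf 1\bigl[\,W(x)|_H\ne W(x+a_H)|_H\,\bigr],\qquad \eta(W)=\E_{x,H}\phi_H(x).
\]
For a set $B$ of planes, $W$ is \emph{$B$-consistent} if $\phi_H$ vanishes identically for every $H\notin B$. Such words form a linear space. The exceptional set $B$ is needed because violations in a single plane contribute at most $1/(3\nu)$ to $\eta(W)$, and we need constants that do not depend on $\nu$.

Theorem~\ref{thm:code} rests on three lemmas.

\begin{lemma}[Distance]\label{lem:distance}
If $B$ has density at most $1/8$, then a nonzero $B$-consistent word is nonzero on at least a $1/10$ fraction of $G$.
\end{lemma}

\begin{lemma}[Correction]\label{lem:correction}
If $\eta(W)\le\rho\le\rho_0$, then $W$ is within distance $24\rho$ of a word that is $B$-consistent for some $B$ of density at most $32\rho$.
\end{lemma}

For $c\in\F$, define an operator on functions $G\to\F$ by
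\begin{equation}\label{eq:V}
V(c)=\prod_{\alpha\in I}\Bigl(\Id-\frac{c}{2\alpha}\bigl(\Id-T_{a(\alpha)}\bigr)\Bigr).
\end{equation}
For a word $W$, let $RW$ be the word $(RW)(x)(X)=W(\sigma x)(\omega X)$.

\begin{lemma}[Encoding]\label{lem:encoding}
There is a linear map $E$ from functions $G\to\F$ to $\emptyset$-consistent words $G\to\Q_1$ such that
\[
Ef(x)(c_1,c_2,c_3)=\bigl(V(c_1)V(c_2)V(c_3)f\bigr)(x)\qquad\text{for all }c_1,c_2,c_3\in\F .
\]
In particular, $Ef(x)(0)=f(x)$. Moreover, $E(f\circ\tau)=(Ef)\circ\tau$ and $E(f\circ\sigma)=R(Ef)$.
\end{lemma}

We first derive the theorem, and prove the lemmas in Section~\ref{sec:lemmas}.

\subsection{The code and its test}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Extend the program as follows. For every free register $f_k$ and every $\mathbf c=(c_1,c_2,c_3)\in I^3$, add instructions that compute $V(c_1)V(c_2)V(c_3)f_k$ by \eqref{eq:V}. Call the resulting register $f_{[k,\mathbf c]}$. The extended program has $\ell'=\poly(m,\ell)$ registers and no new free ones, so every run extends uniquely. Set
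\[
\Sigma=\Q_{\ell'},\qquad \Enc(f)=(Ef_1,\dots,Ef_{\ell'}).
\]
Symbols are stored as lists of coefficients. The constant terms of $\Enc(f)(x)$ are the values $f_j(x)$, which gives the first property.

\parhead{The test:}
Given a word $W=(W_1,\dots,W_{\ell'})$, pick a uniform $x\in G$ and a uniform plane $H$. Read $W$ at $x$, $x+a_H$, $\tau x$ and $\sigma x$, and accept if all of the following hold.
\begin{enumerate}
\item[(T1)] $W(x)|_H=W(x+a_H)|_H$.
\item[(T2)] For every register $f_j$ that is not free, $W_j(x)$ equals $\lambda W_k(x)+\lambda'W_{k'}(x)$, or $W_k(\tau x)$, or $(RW_k)(x)$, according to the instruction defining $f_j$.
\item[(T3)] For every free register $f_k$ and every $\mathbf c\in I^3$, we have $W_k(x)(\mathbf c)=W_{[k,\mathbf c]}(x)(0)$.
\end{enumerate}
This test has the second property, and by Lemma~\ref{lem:encoding} it always accepts $\Enc(f)$.

\parhead{Proof of soundness:}
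Suppose that $W$ is rejected with probability $\rho\le\rho_0$. By (T1) and Lemma~\ref{lem:correction}, there is a $B$-consistent word $W'$ within distance $24\rho$ of $W$, where $B$ has density at most $32\rho$. Conditions (T2) and (T3) do not depend on $H$, and involve three uniformly distributed points. Hence $W'$ satisfies them at all but a $\rho+3\cdot24\rho<1/10$ fraction of the points $x$.

Linear combinations of the words $W'_k$ are $B$-consistent, and so is $W'_k\circ\tau$. By \eqref{eq:gens}, the word $RW'_k$ is consistent outside
\[
B'=\{(i,\alpha):(i,\omega\alpha)\in B\}.
\]
So for each equation in (T2), the difference of its two sides is a $(B\cup B')$-consistent word that is nonzero on less than $1/10$ of $G$. The density of $B\cup B'$ is at most $64\rho\le1/8$. By Lemma~\ref{lem:distance} the difference is zero, and thus $W'$ satisfies (T2) everywhere.

Evaluating (T2) at $X=0$ shows that $f_j(x):=W'_j(x)(0)$ is a run of the extended program. Let $f_k$ be free. At each point $x$ where $W'$ satisfies (T3),
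\[
W'_k(x)(\mathbf c)=f_{[k,\mathbf c]}(x)=Ef_k(x)(\mathbf c)\qquad\text{for all }\mathbf c\in I^3 .
\]
Since $\nu>d$, this gives $W'_k(x)=Ef_k(x)$. The word $W'_k-Ef_k$ is $B$-consistent, so Lemma~\ref{lem:distance} shows that it is zero. Finally, (T2) and Lemma~\ref{lem:encoding} give $W'_j=Ef_j$ for all $j$, by induction on $j$. Hence $W'=\Enc(f)$.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
Since $T_a\chi=\chi(a)\chi$, the operator $V(c)$ multiplies a character $\chi$ by $v_\chi(c)$, where
\[
v_\chi(Y)=\prod_{\alpha\in I:\ \chi(a(\alpha))=-1}\Bigl(1-\frac Y\alpha\Bigr).
\]
By \eqref{eq:gens}, there are at most $(1+\epsilon)\nu/2\le3\nu/4$ factors, so $\deg v_\chi\le d$. Define $E$ on characters by
\[
E\chi(x)=\chi(x)\,v_\chi(X_1)\,v_\chi(X_2)\,v_\chi(X_3),
\]
and extend it linearly. The formula for $Ef(x)(c_1,c_2,c_3)$ and the identity for $\tau$ are immediate.

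Let $H=(i,\alpha)$. If $\chi(a(\alpha))=1$, then $E\chi(x+a_H)=E\chi(x)$. Otherwise $v_\chi(\alpha)=0$, and both polynomials vanish on $H$. So $E\chi$ is $\emptyset$-consistent. Finally, $\chi(\sigma a(\alpha))=\chi(a(\omega\alpha))$ implies $v_{\chi\circ\sigma}(Y)=v_\chi(\omega Y)$, which is the identity for $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distance}]
Let $Z$ be the support of the word $W$, and let $\mu>0$ be its density. For $x\in Z$, the restriction $W(x)|_H$ is nonzero for at least $1/4$ of the planes. For each such plane outside $B$, we have $x+a_H\in Z$. Thus $\A\mathbf 1_Z\ge1/8$ on $Z$. By \eqref{eq:mix}, $\mu/8\le\mu^2+\epsilon\mu$, so $\mu\ge1/8-\epsilon>1/10$.
\end{proof}

For Lemma~\ref{lem:correction} we need a local agreement statement. Suppose that every plane $H$ carries a bivariate polynomial $P_H$, with coefficients in $\F^r$ and degree at most $d$ in each variable. Two crossing planes \emph{conflict} if their polynomials differ on the common line.

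\begin{claim}\label{claim:planes}
If a $\xi$ fraction of the ordered pairs of crossing planes conflict, then some $Q\in\Q_r$ satisfies $Q|_H=P_H$ for all but a $192\xi$ fraction of the planes.
\end{claim}

\begin{proof}
We may assume that $\xi<1/192$. Call a plane \emph{bad} if it conflicts with at least $\nu/8$ planes, and \emph{good} otherwise. Every plane crosses $2\nu$ others, so the fraction of bad planes is at most $16\xi<1/12$. Hence there are fewer than $\nu/4$ bad planes, and each direction contains at least $d+1$ good ones.

Suppose that $H$ and $H'$ conflict. Their polynomials differ at $\nu/4$ or more of the points in which the common line meets the planes of the third direction. Each of these planes conflicts with $H$ or with $H'$, so one of $H,H'$ is bad. Therefore good planes never conflict.

Interpolate $Q\in\Q_r$ through $d+1$ good planes of direction $1$. For a good plane $H$ of direction $2$ or $3$, the polynomials $P_H$ and $Q|_H$ agree on $d+1$ parallel lines, so they are equal. Using the good planes of direction $2$, the same follows for every good plane of direction $1$.
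\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correction}]
Write $b(x)=\E_H\phi_H(x)$. As long as there are $x\in G$ and $Q\in\Q_r$ with
\begin{equation}\label{eq:improve}
\Pr_H\bigl[\,Q|_H\ne W(x+a_H)|_H\,\bigr]\le b(x)-\tfrac1{48},
\end{equation}
replace $W(x)$ by $Q$. Such a step lowers $b(x)$ by at least $1/48$. We have $\phi_H(x)=\phi_H(x+a_H)$, and $\phi_H=0$ when $a_H=0$, so the step lowers $\sum_{x'}b(x')$ by at least $1/24$. Hence the process stops after at most $24\rho|G|$ steps.

From now on $W$ denotes the final word, which satisfies $\eta(W)\le\rho$. Let $B$ be the set of planes with $\E[\phi_H]>1/32$. Its density is at most $32\rho$. Let $\psi_H=\phi_H$ for $H\notin B$, and $\psi_H=0$ for $H\in B$. Put
\[
b'=\E_H\psi_H,\qquad \zeta=\E[b']\le\rho .
\]
We must show that $\zeta=0$. Let $Z=\{x:b(x)\ge1/24\}$, and let $\mu$ be its density.

\parhead{Step 1: $\zeta\le4\mu$.}
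Suppose that $\psi_H(x)=1$. For at least $1/4$ of the planes $H'$ crossing $H$, the polynomials $W(x)$ and $W(x+a_H)$ differ on the line $H\cap H'$. Follow the path
\[
x,\quad x+a_{H'},\quad x+a_{H'}+a_H,\quad x+a_H .
\]
The restriction to this line must change at some step, so
\[
\phi_{H'}(x)+\psi_H(x+a_{H'})+\phi_{H'}(x+a_H)\ge1 .
\]
The planes crossing $H$ are two thirds of all planes. Averaging over them gives
\[
\tfrac14\le\tfrac32b(x)+\A\psi_H(x)+\tfrac32b(x+a_H).
\]
If neither $x$ nor $x+a_H$ lies in $Z$, it follows that $\A\psi_H(x)\ge1/8$. Therefore, for all $x$ and $H$,
\[
\psi_H(x)\le\mathbf 1_Z(x)+\mathbf 1_Z(x+a_H)+8\,\psi_H(x)\,\A\psi_H(x).
\]
By \eqref{eq:mix}, $\langle\psi_H,\A\psi_H\rangle\le(1/32+\epsilon)\E[\psi_H]\le\E[\psi_H]/16$. Averaging over $x$ and $H$ yields $\zeta\le2\mu+\zeta/2$.

\parhead{Step 2: $\mu=0$.}
Fix $x\in Z$, and let $P_H=W(x+a_H)|_H$. Since \eqref{eq:improve} fails, every $Q\in\Q_r$ disagrees with more than $1/48$ of the polynomials $P_H$. By Claim~\ref{claim:planes}, the fraction of conflicting pairs is at least $1/(48\cdot192)=2\kappa$.

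If $H$ and $H'$ conflict, then one of $W(x+a_H)$ and $W(x+a_{H'})$ differs from $W(x+a_H+a_{H'})$ on the line $H\cap H'$. Thus
\[
\phi_{H'}(x+a_H)+\phi_H(x+a_{H'})\ge1 .
\]
Over a random crossing pair, each of the two terms has mean $\A b(x)$. So $\A b(x)\ge\kappa$, and $\A b'(x)\ge\kappa-32\rho\ge\kappa/2$.

This holds for every $x\in Z$. By \eqref{eq:mix}, the bound $\|b'\|_2^2\le\zeta$, and Step~1,
\[
\frac\kappa2\,\mu\le\langle\mathbf 1_Z,\A b'\rangle\le\mu\zeta+\epsilon\sqrt{\mu\zeta}\le(\rho+2\epsilon)\mu .
\]
Since $\rho+2\epsilon<\kappa/2$, we get $\mu=0$. By Step~1, $\zeta=0$.
\end{proof}

\section{A strong proof system with small tests}\label{sec:outer}

\begin{theorem}\label{thm:outer}
For every circuit $C$ of size $s$, the set $C^{-1}(1)$ has a proof system with between $s$ and $s\cdot\polylog s$ tests, decision size $\polylog s$, local distance $\Omega(1)$, and strength $\Omega(1)$. The system and its canonical assignments are computable in time $\poly(s)$.
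\end{theorem}

Throughout this section $m=\lceil\log_2(4s)\rceil$, and $G$ and $\F$ are as in Section~\ref{sec:params}.

\subsection{Spreading a polynomial equation}

Let
\[
K=\{t\in\F_p:1+it\ne0\text{ for all }i\in[m]\}.
\]
Then $0\in K$ and $|K|\ge p-m\ge4m$. For $t\in K$ and $i\in[m]$, fix a square root $r_i(t)\in\F$ of $1+it$, with $r_i(0)=1$. Define
\begin{equation}\label{eq:U}
U_t=\prod_{i=1}^m\Bigl(\frac{1+r_i(t)}2\,\Id+\frac{1-r_i(t)}2\,T_{e_i}\Bigr).
\end{equation}
This operator multiplies $\chi_S$ by $\prod_{i\in S}r_i(t)$. In particular it is invertible, and $U_0=\Id$.

\begin{lemma}\label{lem:mult}
Let $Q$ be a polynomial over $\F$ of total degree at most $3$, and let $h_1,\dots,h_r\colon G\to\F$. For functions $k_1,\dots,k_m\colon G\to\F$, consider the equations
\begin{equation}\label{eq:spread}
Q\bigl(U_th_1(x),\dots,U_th_r(x)\bigr)=\sum_{j=1}^m t^j\,U_tk_j(x)\qquad\text{for all }t\in K .
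\end{equation}
\begin{enumerate}
\item If $Q(h_1,\dots,h_r)$ vanishes on $G$, then exactly one tuple $(k_1,\dots,k_m)$ satisfies \eqref{eq:spread} at every $x\in G$. It is computable in polynomial time.
\item If \eqref{eq:spread} holds at more than half of the points $x$, then it holds at every point, and $Q(h_1,\dots,h_r)$ vanishes on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ring
\[
\Ring=\F[Y,z_1,\dots,z_m]\big/\bigl(z_i^2-1-iY:\ i\in[m]\bigr).
\]
It is a free $\F[Y]$-module with basis $z^S=\prod_{i\in S}z_i$, for $S\subseteq[m]$. Since $p>m$, the linear polynomials $1+iY$ have distinct roots, so no nonempty product of distinct ones is a square in $\F(Y)$. As the characteristic is odd, their square roots generate an extension of $\F(Y)$ of degree $2^m$. The ring $\Ring$ embeds in this field, and is therefore an integral domain.

For a function $h=\sum_S\hat h(S)\chi_S$, put $\tilde h=\sum_S\hat h(S)z^S\in\Ring$. For $t\in K$ and $x\in G$, let $\ev_{t,x}\colon\Ring\to\F$ be the homomorphism given by $Y\mapsto t$ and $z_i\mapsto(-1)^{x_i}r_i(t)$. Then
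\[
\ev_{t,x}(\tilde h)=U_th(x).
\]
Since $U_t$ is invertible, for each fixed $t$ these maps identify the ring $\Ring/(Y-t)$ with $\F^G$.

In a product of at most three basis elements, each $z_i$ has exponent at most $3$, and contributes at most one factor $1+iY$. Hence there are unique functions $q_0,\dots,q_m$ with
\[
Q(\tilde h_1,\dots,\tilde h_r)=\sum_{j=0}^mY^j\tilde q_j .
\]
They can be computed by multiplying in $\Ring$. Applying $\ev_{0,x}$ shows that $q_0=Q(h_1,\dots,h_r)$ pointwise. Let
\[
g=\tilde q_0+\sum_{j=1}^mY^j(\tilde q_j-\tilde k_j).
\]
Then \eqref{eq:spread} holds at $x$ exactly when $\ev_{t,x}(g)=0$ for all $t\in K$. Also, $g=0$ exactly when $q_0=0$ and $k_j=q_j$ for all $j\ge1$. Both parts of the lemma follow once we show that, if $g\neq0$, then \eqref{eq:spread} holds at no more than half of the points.

Let $g\ne0$, and let $M(Y)$ be the matrix of multiplication by $g$ in the basis $(z^S)$. Its entries have degree at most $2m$. Since $\Ring$ is a domain, $\det M$ is a nonzero polynomial, of degree at most $2m2^m$.

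For $t\in K$, let $n_t$ be the number of points $x$ with $\ev_{t,x}(g)=0$. By the identification above, $M(t)$ has corank $n_t$. Row operations over $\F$ thus make $n_t$ rows of $M(Y)$ divisible by $Y-t$, and so $(Y-t)^{n_t}$ divides $\det M$. It follows that $\sum_{t\in K}n_t\le2m2^m$. As $|K|\ge4m$, at most $2^m/2$ points satisfy $\ev_{t,x}(g)=0$ for all $t\in K$.
\end{proof}

\subsection{From a circuit to a shift program}\label{sec:arith}

A \emph{wire} of $C$ is an input or a gate. We label the points of $G$ by wires. Let $G_0=\{x:x_1=x_2=0\}$, which has at least $s$ points. Label the points of $G_0$ by gates, using every gate at least once. For $x\in G_0$, label $x+e_1$ and $x+e_2$ by the two wires entering the gate at $x$.

Next choose a map $\iota\colon G\to[n]$ that does not depend on $x_1$ or $x_2$, and takes each value with probability at least $1/(2n)$. This is possible because $n\le|G_0|$. Label every point $x$ with $x_1=x_2=1$ by the input $\iota(x)$. Now each wire labels at least one point.

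Let $\Gamma$ be a permutation of $G$ whose cycles are the classes of points with the same label. Decompose it as in Fact~\ref{fact:tools}(c). Let $M_j$ be the indicator function of the points moved by $\Gamma_j$. Let $M_{\rm gate}$ be the indicator of $G_0$, and $M_{\rm out}$ the indicator of the points labeled by the output gate. We call these known functions \emph{masks}. Consider the following pointwise equations in unknown functions $g_0,\dots,g_{2m-1}\colon G\to\F$:
\begin{equation}\label{eq:circuit}
\begin{aligned}
g_j-g_{j-1}-M_j\cdot\bigl(T_{e_{i_j}}g_{j-1}-g_{j-1}\bigr)&=0\qquad(1\le j\le2m-1),\\
g_{2m-1}-g_0&=0,\\
g_0^2-g_0&=0,\\
M_{\rm gate}\cdot\bigl(g_0-1+T_{e_1}g_0\cdot T_{e_2}g_0\bigr)&=0,\\
M_{\rm out}\cdot(g_0-1)&=0 .
\end{aligned}
\end{equation}
The first line says that $g_j=g_{j-1}\circ\Gamma_j$. The second then says that $g_0=g_0\circ\Gamma$, so that $g_0$ gives one value to each wire. The remaining lines say that these values are Boolean, respect the gates, and give output $1$. Hence \eqref{eq:circuit} has exactly one solution for each $w\in C^{-1}(1)$, and no other solutions.

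Each of these $O(m)$ equations has degree at most $3$ in the masks, the functions $g_j$, and their translates $T_{e_i}g_j$. We apply Lemma~\ref{lem:mult} to each, treating all of these functions as the arguments $h_1,\dots,h_r$.

Let $\Pi$ be the following shift program. Its free registers are $g_0,\dots,g_{2m-1}$, together with $m$ functions $k_1,\dots,k_m$ for each equation. It computes the translates $T_{e_i}g_j$. Then, using \eqref{eq:U}, it computes $U_th$ for every $t\in K$ and every $h$ that is a free register or one of these translates. The program has $\poly(m)$ registers.

Call a run \emph{valid at $x$} if \eqref{eq:spread} holds at $x$ for every equation of \eqref{eq:circuit}. The values $U_tM(x)$ for the masks $M$ can be computed in advance. So validity at $x$ is decided by a circuit of size $\poly(m)$, depending on $x$, that reads the register values at $x$. Lemma~\ref{lem:mult} gives the following.

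\begin{claim}\label{claim:runs}
For each $w\in C^{-1}(1)$, exactly one run $f^w$ of $\Pi$ is valid everywhere and has the wire values of $C$ on input $w$ in its register $g_0$. Every run that is valid at more than half of the points is one of the runs $f^w$.
\end{claim}

\subsection{The proof system}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Apply Theorem~\ref{thm:code} to $\Pi$. Encode the symbols of $\Sigma$ by the binary code of Fact~\ref{fact:tools}(d), obtaining strings of length $L=\poly(m)$ at pairwise distance at least $\delta_0$. The variables are the input $u\in\Bits^n$ and a block of $L$ bits for each $x\in G$. In the canonical assignment $\pi(w)$, the block at $x$ encodes $\Enc(f^w)(x)$.

There is one test for each random choice $(x,H)$ of the code test. Its view has five parts of length $L$: the four blocks read by the code test, and $L$ copies of $u_{\iota(x)}$. Its predicate requires the following.
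\begin{enumerate}
\item The four blocks encode symbols of $\Sigma$, and the fifth part is constant.
\item The four symbols pass the code test.
\item The register values in the symbol at $x$ satisfy the condition for validity at $x$.
\item If $x_1=x_2=1$, then the value of $g_0$ in that symbol equals the bit in the fifth part.
\end{enumerate}
Canonical assignments pass every test.

\parhead{Parameters:}
There are $3\nu2^m$ tests, and the decision size is $\poly(m)$. By the first requirement, the local distance is at least $\delta_0/5$. All steps of the construction take time $\poly(2^m)=\poly(s)$.

\parhead{Proof of strength:}
Let $y$ be an assignment with input part $u$, and put $v=\viol(y)$. Let $W(x)$ be a symbol whose encoding is nearest to the block at $x$. Let $\gamma$ be the average distance between the blocks and these encodings. The block at $x$ is one fifth of the view, so $\gamma\le5v$.

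Let $\rho$ be the fraction of tests that reject after all blocks are replaced by these encodings. For such a test, every accepted string differs from the replaced view in some part. It is then at distance at least $\delta_0/2$ from the original view in that part. Hence $\rho\le10v/\delta_0$.

Suppose that $v<\delta_0\rho_0/10$, so that $\rho\le\rho_0$. By Theorem~\ref{thm:code}, $W$ is within distance $24\rho$ of some $\Enc(f)$. Therefore, for all but a $25\rho<1/2$ fraction of the points $x$, the symbol $\Enc(f)(x)$ meets the third and fourth requirements. By Claim~\ref{claim:runs}, $f=f^w$ for some $w\in C^{-1}(1)$.

The fourth requirement applies to a quarter of the points, and $\iota$ does not depend on $x_1,x_2$. So
\[
\Pr_x\bigl[u_{\iota(x)}\ne w_{\iota(x)}\bigr]\le100\rho,\qquad\text{and hence}\qquad\dist(u,w)\le200\rho .
\]
Each of the four blocks in a view is at a uniformly distributed point, so
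\[
\Delta(y,\pi(w))\le\tfrac45(\gamma+24\rho)+\tfrac15\cdot100\rho .
\]
Both bounds are $O(v)$, which proves that the strength is $\Omega(1)$.
\end{proof}

\section{Composition and the proof of the main theorem}\label{sec:comp}

\subsection{Reducing the tests to constant size}

\begin{theorem}[Composition]\label{thm:comp}
Suppose that $S$ has an \emph{outer} proof system with $R$ tests, strength $c$, and local distance $\delta\le1$. Suppose that each of its predicates has an \emph{inner} proof system with at most $R'$ tests and strength $c'$. Then $S$ has a proof system with $RR'$ tests and strength $cc'\delta/8$, whose predicates are predicates of the inner systems.
\end{theorem}

Two more lemmas finish the construction. The first is the long code test of \cite{BGS98}.

\begin{lemma}\label{lem:base}
Every set $P\subseteq\Bits^k$ has a proof system with at most $k\cdot2^{3\cdot2^k}$ tests, views of length $8$, and strength $1/160$.
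\end{lemma}

\begin{lemma}\label{lem:cnf}
A proof system for $C^{-1}(1)\subseteq\Bits^n$ with $R\ge n$ tests, views of length $8$, and strength $\Omega(1)$ can be converted to a formula $\Phi$ and sets $J_1,\dots,J_n$ with the properties in Theorem~\ref{thm:main}, and with $N=O(R)$.
\end{lemma}

In all three statements, the resulting system or formula and its canonical assignments are computable in time polynomial in their size, given the components and their canonical assignments. We derive the main results before proving the three statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:outer} to $C$. Then, three times in succession, apply it to all current predicates and compose using Theorem~\ref{thm:comp}. Each round preserves constant strength and constant local distance, and multiplies the number of tests by at most $\polylog s$. For large $s$, the final decision size is
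\[
k\le(\log\log\log\log s)^{O(1)}\le\log\log\log s-3 .
\]
The systems of Lemma~\ref{lem:base} for the final predicates therefore have $O(\log s)$ tests each. Compose with them once more. The result has between $s$ and $s\cdot\polylog s$ tests, views of length $8$, and constant strength. Lemma~\ref{lem:cnf} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pcpp}]
With probability $1/2$, the verifier checks a uniform clause of $\Phi$. Otherwise it reads a uniform variable $y_j$ and, if $j\in J_i$, compares it with $u_i$. All variables occur equally often and the sets $J_i$ have equal size, so it is smooth on both oracles. Completeness is clear.

Let $\rho$ be the rejection probability. If $C$ is unsatisfiable, then $\rho\ge c/2$. Otherwise, Theorem~\ref{thm:main} gives an accepted input $w$ with $\dist(y,\pi(w))\le2\rho/c$. The sets $J_i$ contain at least half of the variables, so the second check rejects with probability at least $\frac12\dist(u,w)-\dist(y,\pi(w))$. This probability is at most $2\rho$, and so $\dist(u,w)\le4\rho+4\rho/c$.
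\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
By the sparsification lemma~\cite{IPZ01}, it suffices to decide in randomized time $2^{o(n)}$ whether a 3CNF formula with $n$ variables and $O(n)$ clauses is satisfiable. Add the constraint $h(w)=0$, where $h$ is a random affine map over $\F_2$ with a Toeplitz matrix and a uniformly random number of output bits in $[n+1]$. If the formula is satisfiable, then exactly one solution remains with probability $\Omega(1/n)$~\cite{VV86}. By fast polynomial multiplication, the combined condition has a circuit of size $n\cdot\polylog n$.

Theorem~\ref{thm:main} now gives a formula with $N\le n\log^{b_0}n$ variables, for a constant $b_0$. It is always of the second type if the original formula is unsatisfiable. Otherwise it is of the first type with probability $\Omega(1/n)$. Take $b=b_0+1$. Running the supposed algorithm, with reduced error, on $O(n)$ independent instances decides satisfiability in time $2^{O(n/\log n)}$.
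\end{proof}

\subsection{Proof of the composition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Repeat the tests of each inner system cyclically until there are exactly $R'$. This changes the probability of each test by a factor between $1/2$ and $2$, so the inner strength remains at least $c''=c'/4$.

For each outer test $\theta$, identify the input of its inner system with the view of $\theta$, and give that system fresh variables otherwise. The composed system consists of all the inner tests. Its canonical assignment $\pi^*(w)$ consists of $\pi(w)$ and the inner canonical assignments $\pi_\theta(\pi(w)|_\theta)$.

Let $y^*$ be an assignment, with outer part $y$ and input part $u$. Let $y_\theta$ be the assignment that it induces on the inner system of $\theta$, and let $v_\theta$ be the violation of $y_\theta$ in that system. The violation of $y^*$ is $v=\E_\theta v_\theta$. Whenever $v_\theta<c''$, there is a $z_\theta\in P_\theta$ with
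\begin{equation}\label{eq:inner}
\dist(y|_\theta,z_\theta)+\Delta_\theta\bigl(y_\theta,\pi_\theta(z_\theta)\bigr)\le v_\theta/c'' .
\end{equation}
So $\dist(y|_\theta,P_\theta)\le v_\theta/c''$ for every $\theta$, and the outer violation of $y$ is at most $v/c''$. If $v<cc''$, there is therefore a $w\in S$ with
\begin{equation}\label{eq:outer}
\dist(u,w)+\Delta(y,\pi(w))\le\frac v{cc''} .
\end{equation}

We claim that, for every $\theta$,
\[
\Delta_\theta\bigl(y_\theta,\pi_\theta(\pi(w)|_\theta)\bigr)\le\frac1\delta\Bigl(\frac{v_\theta}{c''}+\dist\bigl(y|_\theta,\pi(w)|_\theta\bigr)\Bigr).
\]
If $v_\theta\ge c''$, the right side is at least $1$. If $v_\theta<c''$ and $z_\theta=\pi(w)|_\theta$, the claim follows from \eqref{eq:inner}. In the remaining case $z_\theta$ and $\pi(w)|_\theta$ are distinct strings in $P_\theta$, so they are at distance at least $\delta$. By \eqref{eq:inner} and the triangle inequality, the right side is again at least $1$.

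The average of the left side over $\theta$ is the distance $\Delta^*(y^*,\pi^*(w))$ in the composed system. Together with \eqref{eq:outer}, this gives
\[
\dist(u,w)+\Delta^*(y^*,\pi^*(w))\le\frac1\delta\Bigl(\frac v{c''}+\frac v{cc''}\Bigr)\le\frac{8v}{cc'\delta}.\qedhere
\]
\end{proof}

\subsection{The innermost system and the final formula}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Besides the input $u$, there is a variable $\Lambda(f)$ for every function $f\colon P\to\F_2$. The canonical assignment for $w\in P$ is $\Lambda(f)=f(w)$. Let $x_i$ be the $i$th coordinate function on $P$. For each triple of functions $f,g,h$ and each $i\in[k]$, there is a test that checks
\begin{align*}
\Lambda(f)+\Lambda(g)&=\Lambda(f+g), & \Lambda(f)\Lambda(g)&=\Lambda(h+fg)+\Lambda(h),\\
\Lambda(h+1)+\Lambda(h)&=1, & \Lambda(h+x_i)+\Lambda(h)&=u_i .
\end{align*}
It reads $u_i$ and seven values of $\Lambda$, each at a uniformly distributed function.

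Suppose that $\viol<1/160$. Then the rejection probability satisfies $\rho\le8\viol<1/20$. By Fact~\ref{fact:tools}(f), $\Lambda$ is within distance $\rho$ of a linear function $\Lambda_0$. The second check shows that the bilinear form $\Lambda_0(f)\Lambda_0(g)+\Lambda_0(fg)$ is nonzero with probability at most $5\rho<1/4$. A nonzero bilinear form over $\F_2$ is nonzero with probability at least $1/4$, so $\Lambda_0$ is multiplicative. The third check gives $\Lambda_0(1)=1$.

The indicator functions of the points of $P$ sum to $1$, and their pairwise products vanish. So $\Lambda_0$ equals $1$ on exactly one of them, and $\Lambda_0(f)=f(w)$ for some $w\in P$. The fourth check gives $\dist(u,w)\le3\rho$, and hence $\Delta\le(7\rho+3\rho)/8$. The sum of these two bounds is at most $5\rho\le40\viol$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cnf}]
Let $c_0$ be the strength of the given system. For each test, introduce fresh variables for the gates of a constant-size circuit for its predicate, and write the usual clauses for the gates and the output. A view extends to a solution of these clauses exactly when it is accepted, and the extension is then unique. By repeating literals and clauses, give every test exactly $L_0=O(1)$ clauses of three literals.

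For each input variable $u_i$, add $\lceil L_0R/n\rceil$ copies of the clause $u_i\vee\neg u_i\vee u_i$. The total number of added clauses is between $L_0R$ and $2L_0R$. Call the resulting formula $\Phi_0$.

Consider an assignment that violates $k<c_0R$ clauses of $\Phi_0$. At most $k$ tests reject it, so there is a $w\in C^{-1}(1)$ with $\dist(u,w)+\Delta\le k/(c_0R)$. At most $8k/c_0$ tests have a view different from the canonical one. If a test has the canonical view and no violated clause, then its fresh variables also have their canonical values. So the number of literal occurrences of $\Phi_0$ at which the assignment differs from the canonical one for $w$ is at most
\begin{equation}\label{eq:occ}
3L_0\Bigl(k+\frac{8k}{c_0}\Bigr)+6L_0R\cdot\dist(u,w)=O(k).
\end{equation}

Now replace each literal occurrence by a literal of its own variable, with the same sign. This gives $N=\Theta(R)$ variables. On the copies of each original variable, place the graph of Fact~\ref{fact:tools}(e). For each edge, in each of its orientations $(a,b)$, add the clause $\neg a\vee\neg a\vee b$. Here a loop has one orientation, so that each vertex is the tail of $D_0$ oriented edges and the head of $D_0$. This is the formula $\Phi$. It has $\Theta(N)$ clauses, and every variable occurs exactly $D=3D_0+1$ times.

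Let $J_i$ consist of the variables in the clauses added for $u_i$. These sets have equal size and contain at least half of the variables. The assignment $\pi(w)$ gives every copy the canonical value of its original variable.

Suppose that $y$ violates $k$ clauses of $\Phi$. Among the copies of one variable, the number of violated implications equals the number of edges between the true and the false copies. This is at least the number of copies in the minority. So setting all copies to their majority values changes at most $k$ variables. Each variable lies in one clause coming from $\Phi_0$, so the resulting assignment violates at most $2k$ clauses of $\Phi_0$.

If $2k\ge c_0R$, then $y$ violates a constant fraction of the clauses. Otherwise \eqref{eq:occ} shows that $y$ differs from some $\pi(w)$ in $O(k)$ variables. This proves the second item of Theorem~\ref{thm:main}. The case $k=0$ shows that $\Phi$ has no solutions other than the strings $\pi(w)$, which proves the first.
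\end{proof}

\section{Concluding remarks and open problems}

We have shown that smoothness and strong soundness can be achieved together at a polylogarithmic cost in length. The argument also gives a short proof of the ordinary quasi-linear PCP theorem, whose only outside ingredients are the tools in Fact~\ref{fact:tools} and basic algebra. Several questions remain.
\begin{enumerate}
\item Can the length be reduced to $O(s\log s)$, as for ordinary PCPs~\cite{GJ26}? Our use of an abelian group forces a Cayley graph of degree at least $\log s$, so a different code seems necessary.
\item Our constant $c$ is small. What is the best constant for a 3-query smooth and strong PCP, and can it be reached at quasi-linear length?
\item Our verifier is constructed in polynomial time from an explicit circuit. Is there a version for nondeterministic time $T$ in which the verifier runs in time $\polylog T$?
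\end{enumerate}

\begin{thebibliography}{BKKMS16}
\small
\bibitem[ALMSS98]{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 1998.
\bibitem[AS98]{AS98} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 1998.
\bibitem[BCHKS96]{BCHKS96} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan. Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory}, 1996.
\bibitem[Ben65]{Ben65} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem[BGHSV06]{BGHSV06} E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, and S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 2006.
\bibitem[BGS98]{BGS98} M. Bellare, O. Goldreich, and M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.}, 1998.
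\bibitem[BKKMS16]{BKKMS16} E. Ben-Sasson, Y. Kaplan, S. Kopparty, O. Meir, and H. Stichtenoth. Constant rate PCPs for Circuit-SAT with sublinear query complexity. \emph{J. ACM}, 2016.
\bibitem[BLNR22]{BLNR22} S. Bordage, M. Lhotel, J. Nardi, and H. Randriam. Interactive oracle proofs of proximity to algebraic geometry codes. \emph{CCC}, 2022.
\bibitem[BLR93]{BLR93} M. Blum, M. Luby, and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 1993.
\bibitem[BS06]{BS06} E. Ben-Sasson and M. Sudan. Robust locally testable codes and products of codes. \emph{Random Struct. Algorithms}, 2006.
\bibitem[BS08]{BS08} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 2008.
\bibitem[BSVW03]{BSVW03} E. Ben-Sasson, M. Sudan, S. Vadhan, and A. Wigderson. Randomness-efficient low degree tests and short PCPs via epsilon-biased sets. \emph{STOC}, 2003.
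\bibitem[DELLM22]{DELLM22} I. Dinur, S. Evra, R. Livne, A. Lubotzky, and S. Mozes. Locally testable codes with constant rate, distance, and locality. \emph{STOC}, 2022.
\bibitem[DGG19]{DGG19} I. Dinur, O. Goldreich, and T. Gur. Every set in P is strongly testable under a suitable encoding. \emph{ITCS}, 2019. ECCC TR18-050, revised 2026.
\bibitem[Din07]{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.
\bibitem[DLV24]{DLV24} I. Dinur, T.-C. Lin, and T. Vidick. Expansion of higher-dimensional cubical complexes with application to quantum locally testable codes. arXiv:2402.07476, 2024.
\bibitem[DR06]{DR06} I. Dinur and O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 2006.
\bibitem[FKS19]{FKS19} Z. Friggstad, K. Khodamoradi, and M. R. Salavatipour. Exact algorithms and lower bounds for stable instances of Euclidean $k$-means. \emph{SODA}, 2019.
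\bibitem[GGK15]{GGK15} O. Goldreich, T. Gur, and I. Komargodski. Strong locally testable codes with relaxed local decoders. \emph{CCC}, 2015.
\bibitem[GJ26]{GJ26} W. Gay and F. G. Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771, 2026.
\bibitem[GS06]{GS06} O. Goldreich and M. Sudan. Locally testable codes and PCPs of almost-linear length. \emph{J. ACM}, 2006.
\bibitem[IPZ01]{IPZ01} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem[Jus72]{Jus72} J. Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Trans. Inform. Theory}, 1972.
\bibitem[Lin44]{Lin44} Yu. V. Linnik. On the least prime in an arithmetic progression I, II. \emph{Mat. Sbornik}, 1944.
\bibitem[MLTC26]{MLTC26} Good multiplicative locally testable codes from coset complexes over matrix algebras. arXiv:2612.16305, 2026.
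\bibitem[NN93]{NN93} J. Naor and M. Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.}, 1993.
\bibitem[Par21]{Par21} O. Paradise. Smooth and strong PCPs. \emph{ITCS}, 2020. ECCC TR19-023, revised 2021.
\bibitem[PK22]{PK22} P. Panteleev and G. Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. \emph{STOC}, 2022.
\bibitem[PS94]{PS94} A. Polishchuk and D. A. Spielman. Nearly-linear size holographic proofs. \emph{STOC}, 1994.
\bibitem[PY91]{PY91} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.}, 1991.
\bibitem[RS97]{RS97} R. Raz and S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC}, 1997.
\bibitem[Vid13]{Vid13} M. Viderman. Strong LTCs with inverse poly-log rate and constant soundness. \emph{FOCS}, 2013.
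\bibitem[Vid15]{Vid15} M. Viderman. A combination of testability and decodability by tensor products. \emph{Random Struct. Algorithms}, 2015.
\bibitem[VV86]{VV86} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 1986.
\end{thebibliography}

\end{document}
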